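\documentclass[secnumarabic,amssymb,nobibnotes,aps,prd]{revtex4-2}
\usepackage{amsmath,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bt}{\bm{\theta}}

\begin{document}

\title{Negative-Curvature VQE: Trap-free VQE method using Local Search alone, with a sharp threshold on the number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Variational Quantum Eigensolver (VQE) and Variational Quantum Deflation (VQD) obtain ground and excited states by minimizing a trial energy. The minimization can be trapped by local minima, and genetic algorithms have been used to choose good initial values. We prove that a slight excess of parameters removes every trap from a standard random ansatz, made of Pauli rotations separated by fixed Haar-random gates. In dimension $d$, a circuit with $2d+O(\sqrt d\log d)$ angles has, with probability at least $1-e^{-d}$, no local minimum other than ground states, for all Hamiltonians at once. No smooth ansatz can reach all ground states with fewer than $2d-2$ parameters, so this threshold is sharp to leading order. At the same threshold, for any given Hamiltonian, gradient descent converges to a ground state from almost every initial value. With $5d$ angles, the energy error is bounded everywhere in terms of the lowest eigenvalue of the Hessian. A local search along the corresponding eigenvector then finds ground and excited levels from every initial value, to certified accuracy $\varepsilon$, in a number of steps polynomial in $d$ and $1/\varepsilon$. For separated levels the dependence on $\varepsilon$ is logarithmic.
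\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Several extensions of the Variational Quantum Eigensolver (VQE) \cite{Peruzzo} give access to excited states. Variational Quantum Deflation (VQD) \cite{Higgott} penalizes the overlap with states already found, and Subspace-Search VQE (SSVQE) \cite{Nakanishi} trains one circuit on several input states. Both depend on a classical optimizer, which may stop at a local minimum. Wakaura and Tomono \cite{WT} addressed this with GMIG-VQE, in which a genetic algorithm (GA) supplies the initial values of a local search (LS). With Newton's method as LS, they reported average log errors of $-2.14$ and $-3.38$ for the singlet and doubly excited states of the hydrogen molecule. They concluded that second derivatives are important. Their evidence is numerical, and the GA takes most of the running time.

Rigorous results rely on overparameterization. Let $d$ be the dimension of the Hilbert space and $p$ the number of parameters. You, Chakrabarti and Wu \cite{You} studied rotations separated by fixed Haar-random gates. They proved that gradient flow from a random start converges when $p$ exceeds a polynomial in $d$ and in the ratio $\kappa$ of spectral width to gap. They left open the location of the critical point between the under- and overparameterized regimes. Anschuetz \cite{Ans1,Ans2} approximated random circuits by Wishart random fields and computed the asymptotic density of local minima. It concentrates at the ground energy once $p$ exceeds twice the number of degrees of freedom of the field. This locates a transition, but does not exclude local minima in a given finite circuit.

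Other results concern the rank of the Jacobian. Larocca \emph{et al.} \cite{Larocca} defined overparameterization by saturation of this rank, although saturation alone does not exclude traps \cite{Senge}. Wiedmann \emph{et al.} \cite{Wiedmann} assumed full rank everywhere and constructed such a parameterization with $d^2$ parameters. They proved that gradient descent almost surely either diverges or reaches a ground state. Landscapes are also known to be trap-free when the unitaries or the state vectors are themselves the variables \cite{Qin,Chen}. For a circuit of Pauli rotations, however, the rank must drop somewhere, already for one qubit \cite{Gottlieb}. These singular points are the obstacle to a global guarantee.

We therefore analyze the singular points directly, for the ansatz of Ref.~\cite{You} with a Pauli generator. We show that second-order variations restore all the directions lost at first order as soon as $p\ge 2d+O(\sqrt d\log d)$. This determines the critical point for convergence to leading order, and it does not depend on the spectrum. We then propose Negative-Curvature VQE (NC-VQE), a second-order LS that needs no GA. Its guarantee holds for all Hamiltonians at once. This is what VQD requires, because the deflated Hamiltonians depend on the circuit. Table~\ref{comp} compares the guarantees.

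Section~\ref{method} describes the ansatz, the algorithm and the tools of the analysis. Section~\ref{result} states and proves the results. Section~\ref{concl} concludes.

\begin{table}[h]
\caption{Guarantees of convergence. The rows for Ref.~\cite{You} and for this work hold with high probability over the fixed gates.}\label{comp}
\begin{tabular}{c|c|c|c}\hline\hline
method & parameters & initial value & guarantee\\ \hline
GA then LS \cite{WT} & depth-2 cluster ansatz & chosen by GA & none (numerical)\\
gradient flow \cite{You} & $\mathrm{poly}(d,\kappa)$ & random & given gapped $H$, with a rate\\
gradient descent \cite{Wiedmann} & $d^2$ & almost every & converges or diverges\\
gradient descent (Corollary~\ref{gd}) & $2d+O(\sqrt d\log d)$ & almost every & any given $H$\\
NC-VQE (Theorems~\ref{rate}, \ref{vqd}) & $5d$ & every & all $H$ and levels, with a rate\\ \hline
\end{tabular}
\end{table}

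\section{Method}\label{method}

\subsection{Ansatz and flow of NC-VQE}

Let $d$ be a power of two, $Z$ a Pauli word other than the identity, and $\phi\in\mathbb C^d$ the initial state. The ansatz is
\begin{equation}\label{ansatz}
\Phi(\bt)=U(\bt)\phi,\qquad U(\bt)=W_pe^{-i\theta_pZ}\cdots W_1e^{-i\theta_1Z}W_0 .
\end{equation}
The gates $W_k$ are drawn once, independently, from the Haar measure on $\mathrm U(d)$, and are then fixed. For a Hamiltonian $H$ with levels $E_0\le E_1\le\cdots$, the trial energy is $E(\bt)=\langle\Phi(\bt),H\Phi(\bt)\rangle$. We write
\begin{equation}
\Delta=E(\bt)-E_0,\qquad \sigma=|(H-E(\bt))\Phi(\bt)|,\qquad \nu=\max\{0,-\lambda_{\min}(\nabla^2E(\bt))\}
\end{equation}
for the energy error, the standard deviation of the energy, and the negative curvature, respectively.

Following VQD, once states $\Phi_0,\dots,\Phi_{i-1}$ have been found, the evaluation function of the $i$th state is
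\begin{equation}
F_i(\bt)=\langle\Phi(\bt),H_i\Phi(\bt)\rangle,\qquad H_i=H+\beta\sum_{j<i}|\Phi_j\rangle\langle\Phi_j| .
\end{equation}
Constraint terms that are expectation values of Hermitian operators can be included in $H$. Let $\Lambda\ge\|H_i\|$, let $0<\varepsilon\le\Lambda$ be the tolerance, and put $K=d^{24}$. For each $i$ in turn, NC-VQE proceeds as follows.
\begin{enumerate}
\item Choose any initial value $\bt$.
\item Measure the Hessian by the parameter-shift rule \cite{Mari},
\begin{equation}\label{shift}
\partial_j\partial_kF_i(\bt)=\sum_{x,y=\pm1}xy\,F_i\big(\bt+\tfrac{\pi}{4}(x\bm e_j+y\bm e_k)\big).
\end{equation}
Compute its negative curvature $\nu$ and a unit eigenvector $v$ of its lowest eigenvalue.
\item If $\nu\le\varepsilon/(2K)$, stop and output $\Phi_i=\Phi(\bt)$ and $F_i^*=F_i(\bt)$.
\item Otherwise put $h=\sqrt{3\nu/(8p^2\Lambda)}$, move to whichever of $\bt\pm hv$ has the smaller $F_i$, and return to step 2.
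\end{enumerate}
One iteration uses $O(p^2)$ evaluations. Steps along negative curvature are classical in optimization \cite{More}. What we prove is that they suffice here for global minimization.

\subsection{Local expansion}

We regard $\mathbb C^d$ as a real space with inner product $x\cdot y=\mathrm{Re}\langle x,y\rangle$. Dimensions, ranks and singular values $s_1\ge s_2\ge\cdots$ are real ones unless stated otherwise. Let $V$ be the complex orthogonal complement of $\phi$. It has dimension $n=2d-2$.

Put $U_1=W_0$, $U_{k+1}=W_ke^{-i\theta_kZ}U_k$ and $B_k=U_k^\dagger ZU_k$. Then
\begin{equation}
\Phi(\bt+t)=U(\bt)\varphi(t),\qquad \varphi(t)=e^{-it_pB_p}\cdots e^{-it_1B_1}\phi .
\end{equation}
Write $b_k=B_k\phi=a_k\phi+u_k$ with $a_k\in\mathbb R$ and $u_k\in V$. For $\xi\in V$ define
\begin{equation}
Xt=\sum_kt_kb_k,\qquad Jt=\sum_kt_ku_k,\qquad q_\xi(t)=\sum_{j<k}t_jt_k\,(B_k\xi)\cdot b_j .
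\end{equation}
Note that $|q_\xi(t)|\le|\xi|\,\|t\|_1^2/2$. Since $B_k^2=1$,
\begin{equation}\label{expand}
\varphi(t)=\phi-iXt-\tfrac12|t|^2\phi-\sum_{j<k}t_jt_kB_kb_j+O(|t|^3).
\end{equation}
Let $\tilde H=U(\bt)^\dagger(H-E(\bt))U(\bt)$ and $R=\tilde H\phi$. Then $R\in V$ and $|R|=\sigma$. Inserting Eq.~\eqref{expand} into $\langle\varphi,\tilde H\varphi\rangle$ gives
\begin{equation}\label{hess}
\tfrac12\,t^{T}\nabla^2E\,t=\langle Jt,\tilde HJt\rangle+2(a\cdot t)(R\cdot Jt)-2q_R(t).
\end{equation}
A telescoping sum gives
\begin{equation}\label{lip}
\|B_k(\bt)-B_k(\bt')\|\le2p\,\|\bt-\bt'\|_\infty .
\end{equation}

For fixed $\bt$, the $U_k$ are independent and Haar distributed. Hence the $b_k$ are independent, and $a_k$ has density proportional to $(1-a^2)^{d/2-1}$ on $[-1,1]$, with $\mathbb Ea_k^2=1/(d+1)$. Moreover $u_k=\rho_k\omega_k$, where $\rho_k^2=1-a_k^2$ and $\omega_k$ is uniform on the unit sphere of $V$ and independent of $a_k$.

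Let $\Pi$ be an orthogonal projector in $V$ of rank $l$, with $2\le l\le d/2$. The variable $|\Pi\omega_k|^2$ has the beta distribution with parameters $l/2$ and $(n-l)/2$, so
\[
\Pr(|\Pi\omega_k|\le\delta)\le\frac{\delta^l\,\Gamma(n/2)}{\Gamma(l/2+1)\Gamma((n-l)/2)}\le(\delta\sqrt n)^l .
\]
The density of $a_k$ gives $\mathbb E\rho_k^{-l}\le\mathbb E\rho_k^{-d/2}\to\sqrt2$. For large $d$, therefore,
\begin{equation}\label{ball}
\Pr(|\Pi u_k|\le\delta)\le2(\delta\sqrt n)^l .
\end{equation}

\subsection{Known results used in the proofs}

Below, $c$ and $C$ are positive absolute constants that may change from line to line.

(A) \emph{Concentration} \cite{Meckes}. Let $f$ be a real function of independent Haar unitaries of size $D$, which is $\ell$-Lipschitz for the $\ell^2$-sum of the Frobenius distances. Then $\Pr(|f-\mathbb Ef|\ge x)\le2e^{-cDx^2/\ell^2}$. In particular $\mathrm{Var}f\le C\ell^2/D$. Also, if $\Pr(f\le y)\ge1/3$, then $\Pr(f\ge y+x)\le Ce^{-cDx^2/\ell^2}$, and likewise for $-f$.

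(B) \emph{Gaussian matrices} \cite{DS}. With probability at least $1-2e^{-x^2/2}$, an $n\times k$ standard Gaussian matrix has norm at most $\sqrt n+\sqrt k+x$ and, if $k\le n$, least singular value at least $\sqrt n-\sqrt k-x$.

(C) \emph{Spectral perturbation} \cite{Bhatia}. The ordered vector of singular values of a matrix, and that of eigenvalues of a symmetric matrix, are $1$-Lipschitz from the Frobenius norm to the Euclidean norm. Each entry is $1$-Lipschitz for the operator norm.

(D) \emph{Second-order open mapping theorem} \cite[Theorem 20.3]{AS}. Let $z:\mathbb R^p\to\mathbb R^n$ be smooth near $0$, and let the image of $Dz(0)$ have codimension $l$. Suppose that, for every $\xi\ne0$ orthogonal to this image, the form $\xi\cdot D^2z(0)$ is negative definite on some $l$-dimensional subspace of $\ker Dz(0)$. Then $z$ maps every neighborhood of $0$ onto a neighborhood of $z(0)$.

\section{Result}\label{result}

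In this section, we first determine the threshold for a trap-free landscape. We then bound the energy error by the curvature, and finally derive the accuracy of NC-VQE. Throughout, $d$ is larger than an absolute constant. A smaller system can be embedded by adding qubits and giving the new states a high energy.

\subsection{Threshold for a trap-free landscape}

\begin{theorem}\label{main}
There is an absolute constant $C_0$ such that, if
\[
p\ge p_0:=2d+\lceil C_0\sqrt d\log d\rceil ,
\]
the ansatz \eqref{ansatz} has the following properties with probability at least $1-e^{-d}$.
\begin{enumerate}
\item[(a)] The map $\bt\mapsto[\Phi(\bt)]\in\mathbb{CP}^{d-1}$ is open and onto.
\item[(b)] For every $H$, every local minimum of $E$ is a ground state.
\item[(c)] For every $H$ and every $\bt$, we have $\nu\ge2d^{-1/4}\sigma$.
\end{enumerate}
If $p<2d-2$, then (b) fails for every smooth periodic ansatz.
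\end{theorem}

On $\ker J$, only the last term of Eq.~\eqref{hess} survives. A similar splitting into a low-rank part and an indefinite part drives the transition in the random-field model of Ref.~\cite{Ans1}. We show that the surviving term has many negative directions, with a failure probability so small that a union bound over all $\bt$ and $\xi$ is possible.

In Lemmas~\ref{point} and \ref{unif} we take $p=p_0=2d+r$, and put
\[
r=\lceil C_0\sqrt d\log d\rceil,\qquad m=\lceil C_1\sqrt d\rceil,\qquad L=\lceil C_1\log d\rceil .
\]
We choose $C_1$ large, then $C_0$ large compared with $C_1^2$, and then $d$ large.

\begin{lemma}\label{point}
Fix $\bt$ and a unit vector $\xi\in V$. With probability at least $1-d^{-32d}$, we have $s_{n-m}(J)\ge d^{-2}$, and $\ker J$ contains a $2m$-dimensional subspace on which $q_\xi(t)\le-d^{-1/4}|t|^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: small singular values of $J$.} Suppose that $s_{n-m}(J)<d^{-2}$. Let $J_0$ consist of the first $n$ columns of $J$. Then $|J_0x|\le d^{-2}|x|$ on some $m$-dimensional subspace of $\mathbb R^n$. In a basis matrix of this subspace, choose the set $I$ of $m$ rows whose minor has the largest modulus. By Cramer's rule, the subspace has a basis $x^{(i)}$, $i\in I$, with $x^{(i)}_j=\delta_{ij}$ for $j\in I$ and all entries at most $1$ in modulus.

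Thus each $u_i$ with $i\in I$ lies within $d^{-2}\sqrt n$ of the span of the $u_j$ with $j\le n$, $j\notin I$. This span has codimension at least $m$. For fixed $I$, condition on these $u_j$ and apply Eq.~\eqref{ball} to the $m$ independent vectors $u_i$. After summing over $I$, the probability is at most
\[
n^m\big[2(n/d^2)^m\big]^m\le d^{-33d}.
\]

\emph{Step 2: a good event for $X$.} Split the indices into $I_1=\{k\le p/2\}$ and $I_2=\{k>p/2\}$, and put $c_0=1/20$. Let $\mathcal G$ be the event that $\|X\|^2\le L$ and that each submatrix $X_{I_1},X_{I_2}$ has at most $L$ singular values below $c_0$.

The columns of $J$ are standard Gaussian vectors multiplied by scalars. With probability tending to one, all these scalars are $(1+o(1))/\sqrt n$. Since $p/n\to1$, fact (B) gives $\|J\|\le3$ and $s_{\min}(X_I)\ge s_{\min}(J_I)\ge2c_0$ for both halves $I$, with probability tending to one. Since $\mathbb E|a|^2\le3$, we also get $\|X\|\le6$ with probability at least $1/2$.

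The matrix $X$ is a $2$-Lipschitz function of $(U_k)$. By (C), so are $\|X\|$ and $[\sum_j(2c_0-s_j(X_I))_+^2]^{1/2}$. The latter is at least $c_0\sqrt L$ if more than $L$ singular values are below $c_0$. By (A),
\[
\Pr(\mathcal G^c)\le Ce^{-cdL}\le d^{-33d}.
\]
From now on we condition on $X$ and assume $\mathcal G$.

\emph{Step 3: the remaining randomness.} The involution $B_k$ exchanges $\phi$ and $b_k$. It is therefore determined, and traceless, on their complex span $\mathcal P_k$, which is almost surely a complex plane. Its conditional law is invariant under conjugation by the unitaries of $\mathcal P_k^\perp$. Hence its restriction to $\mathcal P_k^\perp$ has the law of $Y_k^\dagger Z'Y_k$, where $Z'$ is a fixed traceless Hermitian involution and the $Y_k$ are independent Haar unitaries of size $d-2$.

Write $\xi=\xi_k'+\xi_k''$ with $\xi_k'\in\mathcal P_k$ and $\xi_k''\in\mathcal P_k^\perp$, and put $w_k=B_k\xi_k''$. The $w_k$ are independent, $2$-Lipschitz in $Y_k$, and symmetric in law under $w_k\to-w_k$. Let $\Pi_k$ project onto the complex orthogonal complement of $\phi,b_k,\xi$. The description of $b_k$ in Section~\ref{method}, applied in dimension $d-2$, gives for every $y$
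\begin{equation}\label{var}
\mathbb E(w_k\cdot y)^2\ge|\xi_k''|^2\,\frac{d-2}{d-1}\,\frac{|\Pi_ky|^2}{2(d-3)}\ge\frac{|\xi_k''|^2|\Pi_ky|^2}{2d}.
\end{equation}
Since $\sum_ka_k^2\le\|X\|^2\le L$, at most $2L$ indices have $\rho_k^2<1/2$. For the others, $|\xi_k'|^2=|\langle\omega_k,\xi\rangle|^2\le2(b_k\cdot\xi)^2+2(b_k\cdot i\xi)^2$. Hence
\begin{equation}\label{prime}
\sum_k|\xi_k'|^2\le6L .
\end{equation}

Choose an $r$-dimensional subspace of $\ker X\subseteq\ker J$. Let $\kappa_k\in\mathbb R^r$ be the rows of a $p\times r$ matrix whose columns are an orthonormal basis of it. In this basis, the symmetric matrix of $q_\xi$ is $Q_0+Q_1$, where $Q_0$ comes from the fixed vectors $B_k\xi_k'$ and $Q_1$ from the $w_k$.

For any vectors $y_k$, the form $\sum_{j<k}t_jt_k\,y_k\cdot b_j$ has Frobenius norm at most $\|X\|(\sum_k|y_k|^2)^{1/2}$. Therefore $\|Q_0\|_F\le3L$, and $Q_1$ is a $2\sqrt L$-Lipschitz function of $(Y_k)$.

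\emph{Step 4: the size of $Q_1$.} Put $S_k=\sum_{j<k}b_j\kappa_j^T=-\sum_{j\ge k}b_j\kappa_j^T$ and $\mu_k=|\kappa_k|^2$. Then $\|S_k\|^2\le L$, $\mu_k\le1$ and $\sum_k\mu_k=r$. The matrix $Q_1$ is the symmetric part of $\sum_k\kappa_k(S_k^Tw_k)^T$, a sum of independent centered terms. The symmetric part of $xy^T$ has squared Frobenius norm at least $|x|^2|y|^2/2$. Equation~\eqref{var} thus gives
\begin{equation}\label{frob}
\mathbb E\|Q_1\|_F^2\ge\frac1{4d}\sum_k\mu_k(1-|\xi_k'|^2)\|\Pi_kS_k\|_F^2 .
\end{equation}

Let $\bar\mu_k=\sum_{j<k}\mu_j$ for $k\in I_1$, and $\bar\mu_k=\sum_{j\ge k}\mu_j$ for $k\in I_2$. On $\mathcal G$, for each half there is a projector $P$ of rank at most $L$ such that $|Xx|^2\ge c_0^2(|x|^2-|Px|^2)$ for all $x$ supported in that half. Apply this to each column of $S_k$, using its first expression for $k\in I_1$ and its second for $k\in I_2$. We obtain $\|S_k\|_F^2\ge c_0^2(\bar\mu_k-L)$. As $1-\Pi_k$ has rank at most $6$,
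\[
\|\Pi_kS_k\|_F^2\ge c_0^2\bar\mu_k-7L .
\]
If the two halves have total $\mu$-mass $x$ and $r-x$, then $\sum_k\mu_k\bar\mu_k\ge[x^2-x+(r-x)^2]/2\ge r^2/4-r/2$. Together with Eqs.~\eqref{prime} and \eqref{frob}, this yields
\[
\mathbb E\|Q_1\|_F^2\ge\frac{c_0^2(r^2/4-r/2)-13Lr}{4d}\ge\frac{8c_1r^2}{d},\qquad c_1=\frac{c_0^2}{160}.
\]

\emph{Step 5: many negative eigenvalues.} By (A), the variance of $\|Q_1\|_F$ is at most $CL/d=o(r^2/d)$. So $\|Q_1\|_F^2\ge4c_1r^2/d$ with probability at least $0.9$. Next apply (A) to the centered variables $x^TQ_1x$, for $x$ in a $1/4$-net of the unit sphere with at most $9^r$ points. This gives $\|Q_1\|^2\le C_2rL/d$ with probability at least $0.9$, where $C_2$ does not depend on $C_0$ or $C_1$.

The matrices $Q_1$ and $-Q_1$ have the same law. With probability at least $0.4$, therefore, the norm bound holds and the squares of the negative eigenvalues sum to at least $2c_1r^2/d$. For a symmetric $Q$ with eigenvalues $\lambda_1\le\dots\le\lambda_r$, define
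\[
f(Q)=\Big[\sum_{j>2m}\min(\lambda_j,0)^2\Big]^{1/2}.
\]
Our choice of $C_0$ ensures $2mC_2L\le c_1r$. Hence $f(Q_1)\ge r\sqrt{c_1/d}$ with probability at least $0.4$. By (C), $f$ is $1$-Lipschitz, so (A) gives
\[
\Pr\Big(f(Q_1)\le\tfrac12r\sqrt{c_1/d}\Big)\le Ce^{-cr^2/L}\le d^{-33d}.
\]
Outside this event, $f(Q_0+Q_1)\ge\frac12r\sqrt{c_1/d}-3L\ge\frac14r\sqrt{c_1/d}$. The sum defining $f$ has at most $r$ terms, so
\[
\lambda_{2m+1}(Q_0+Q_1)\le-\tfrac14\sqrt{c_1r/d}\le-d^{-1/4}.
\]
The three failure probabilities add up to less than $d^{-32d}$.
\end{proof}

\begin{lemma}\label{unif}
With probability at least $1-e^{-d}$, the following holds for every $\bt$ and every unit $\xi\in V$. The rank of $J$ is at least $n-m$, and $\ker J$ contains an $m$-dimensional subspace on which $q_\xi(t)\le-\frac12d^{-1/4}|t|^2$.
\end{lemma}

\begin{proof}
Take a grid of mesh at most $d^{-6}$ in $[0,2\pi]^p$ and a $d^{-6}$-net of the unit sphere of $V$. There are at most $(7d^6)^{3d}(3d^6)^{2d}\le d^{31d}$ pairs. With probability at least $1-d^{-d}$, Lemma~\ref{point} holds at all of them.

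Given $(\bt,\xi)$, let $J'$ and $q'$ belong to a nearest pair, and let $\mathcal N\subseteq\ker J'$ be the subspace from Lemma~\ref{point}. By Eq.~\eqref{lip},
\[
\|J-J'\|=O(d^{-9/2}),\qquad |q_\xi(t)-q'(t)|=O(d^{-4})|t|^2 .
\]
In particular $s_{n-m}(J)\ge d^{-2}/2$, which proves the bound on the rank.

Let $P$ project onto the first $n-m$ right singular vectors of $J$. For $t\in\mathcal N$ we have $|Pt|\le2d^2|Jt|=O(d^{-5/2})|t|$. So $(1-P)\mathcal N$ has dimension $2m$. Since $q_\xi$ has operator norm at most $p/2$,
\[
q_\xi((1-P)t)\le\big[-d^{-1/4}+O(d^{-3/2})\big]|t|^2\le-\tfrac12d^{-1/4}|(1-P)t|^2 .
\]
Finally, $J(1-P)$ has rank at most $m$. Hence $(1-P)\mathcal N\cap\ker J$ has dimension at least $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We vary only the first $p_0$ angles. The operators $B_1,\dots,B_{p_0}$ do not depend on later angles or gates, so Lemma~\ref{unif} applies for any $p\ge p_0$.

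(a) Let $\Pi_V$ project onto $V$, and use the affine chart $z(t)=\Pi_V\varphi(t)/\langle\phi,\varphi(t)\rangle$. By Eq.~\eqref{expand},
\[
z(t)=-iJt+(a\cdot t)Jt-\sum_{j<k}t_jt_k\Pi_VB_kb_j+O(|t|^3).
\]
The image of the differential has codimension at most $m$. On its kernel, the quadratic part of $\xi\cdot z$ is $q_{-\xi}$. By Lemma~\ref{unif} and (D), the map is open at every point. Its image is open and compact, and so is all of $\mathbb{CP}^{d-1}$.

(b) By (a), a local minimum of $E$ gives a local minimum of the Rayleigh quotient. This is an eigenstate. It cannot be an excited one, since a rotation toward a ground state would lower the energy.

(c) If $\sigma>0$, apply Lemma~\ref{unif} with $\xi=-R/\sigma$. For a unit vector $t$ in the resulting subspace, Eq.~\eqref{hess} gives $t^T\nabla^2E\,t=4\sigma q_\xi(t)\le-2d^{-1/4}\sigma$.

If $p<2d-2$, the image of a smooth ansatz has measure zero in $\mathbb{CP}^{d-1}$. Take $\chi$ outside it and $H=-|\chi\rangle\langle\chi|$. By periodicity $E$ attains its minimum, and this is not a ground state.
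\end{proof}

\begin{corollary}\label{gd}
Fix any $H\ne0$, possibly degenerate, and a step size $0<\gamma<1/(4p\|H\|)$. If $p\ge p_0$, then with probability at least $1-e^{-d}$, the iteration $\bt_{j+1}=\bt_j-\gamma\nabla E(\bt_j)$ converges to a ground state from almost every $\bt_0$. If $p<2d-2$ and the ground state is unique, it is almost surely unreachable.
\end{corollary}

\begin{proof}
We have $\|\nabla^2E\|\le4p\|H\|$, so $E(\bt_j)-E(\bt_{j+1})\ge\frac12|\nabla E(\bt_j)|\,|\bt_{j+1}-\bt_j|$. Thus $E(\bt_j)$ decreases to some $E_*$. We follow the \L ojasiewicz argument of Ref.~\cite{Absil}. Since $E$ is analytic on a compact torus, there are $c'>0$ and $\eta\in(0,1)$ such that $|\nabla E|\ge c'|E-E_*|^{1-\eta}$ whenever $|E-E_*|$ is small. For large $j$ it follows that
\[
|\bt_{j+1}-\bt_j|\le\frac{2}{c'\eta}\big[(E(\bt_j)-E_*)^\eta-(E(\bt_{j+1})-E_*)^\eta\big].
\]
The path has finite length, so it converges to a critical point. For this step size, the initial values that converge to critical points with $\nu>0$ form a null set \cite{Lee}. By Theorem~\ref{main}(c), it remains to show that $\nu>0$ whenever $\Phi(\bt)$ is an excited eigenstate.

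The map $(W_p,\bt)\mapsto[\Phi(\bt)]$ is a submersion. By the parametric transversality theorem, for almost every $W_p$ the ansatz is transverse to the projectivization of each eigenspace of $H$. At an excited eigenstate this means $\mathrm{im}\,J+(V\cap\ker\tilde H)=V$. A unit ground state $g$ of $\tilde H$ lies in $V$, so $Jt=g+y$ for some $t$ and some $y\in\ker\tilde H$. Since $R=0$, Eq.~\eqref{hess} gives $t^T\nabla^2E\,t=-2\Delta<0$.

The last claim holds because a null set, rotated by the Haar unitary $W_p$, almost surely misses a given point.
\end{proof}

\subsection{Energy error and curvature}

Corollary~\ref{gd} gives no rate, and it fixes $H$ before the circuit is drawn. Both restrictions disappear with a constant factor more parameters.

\begin{theorem}\label{curv}
If $p\ge5d$, then with probability at least $1-2e^{-d}$, the conclusions of Theorem~\ref{main} hold and
\begin{equation}\label{dom}
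\Delta\le K\nu,\qquad K=d^{24},
\end{equation}
for every $H$ and every $\bt$. In particular, every point with a positive semidefinite Hessian is a ground state.
\end{theorem}

\begin{proof}
Varying only the first $5d$ angles, we may assume $p=5d$. We first show that
\begin{equation}\label{corank}
s_{n-1}(J)\ge\tau:=d^{-11}\quad\text{for every }\bt .
\end{equation}
If this fails at $\bt$, there are orthonormal $x,y\in V$ with $|x\cdot u_k|\le\tau$ and $|y\cdot u_k|\le\tau$ for all $k$. Round $\bt$ to a grid of mesh $\tau/p$, and round $(x,y)$ to a $\tau$-net of orthonormal pairs. By Eq.~\eqref{lip}, at the rounded point every $u_k$ has a projection of length at most $6\tau$ onto the rounded plane. By Eq.~\eqref{ball}, the probability that such a point exists is at most
\[
(Cp/\tau)^p(C/\tau)^{2n}(72n\tau^2)^p\le(Cd^{10}\tau)^d\le e^{-d}.
\]

Now assume Eq.~\eqref{corank} and the conclusions of Theorem~\ref{main}. If $\sigma\ge\Delta/2$, part (c) gives $\Delta\le d^{1/4}\nu$. Otherwise, write a unit ground state of $\tilde H$ as $g=\alpha\phi+g'$ with $g'\in V$. From $-\Delta\alpha=\langle\phi,\tilde Hg\rangle=\langle R,g\rangle$ we get $|\alpha|\le1/2$. Hence
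\[
\langle g',\tilde Hg'\rangle=-\Delta(1-2|\alpha|^2)\le-\Delta/2 .
\]
The first $n-1$ left singular vectors of $J$ span a real hyperplane of $V$. This hyperplane contains a nonzero vector of the complex line $\mathbb Cg'$. After changing the phase of $g$, we therefore have $g'=Jt$ with $|t|\le1/\tau$.

The last two terms of Eq.~\eqref{hess} are together at most $3\sigma\|t\|_1^2\le15d\sigma|t|^2$. Thus $-\nu|t|^2/2\le-\Delta/2+15d\sigma|t|^2$. Using part (c) again,
\[
\Delta\le d^{22}(\nu+30d\sigma)\le d^{22}(1+15d^{5/4})\nu\le d^{24}\nu .\qedhere
\]
\end{proof}

\subsection{Accuracy of NC-VQE}

We now fix one circuit with $p=5d$ that satisfies Theorem~\ref{curv}. The remaining statements are deterministic.

\begin{theorem}\label{rate}
For every $H$ with $\|H\|\le\Lambda$ and every initial value, the LS of NC-VQE stops at a point with $\Delta\le\varepsilon$.
\begin{enumerate}
\item[(a)] It takes $O(p^2K^2\Lambda/\varepsilon)$ iterations.
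\item[(b)] If the two lowest distinct levels differ by at least $G$, it takes $O\big(p^2(\Lambda/G)[K^2+\sqrt d\log(\Lambda/\varepsilon)]\big)$ iterations.
\item[(c)] If each measured energy has an arbitrary error of at most $\zeta=\varepsilon^2/(400p^2K^2\Lambda)$, it still stops with $\Delta\le\varepsilon$, after $O(p^2K^2\Lambda^2/\varepsilon^2)$ iterations.
\end{enumerate}
\end{theorem}

\begin{proof}
The stopping rule and Eq.~\eqref{dom} give $\Delta\le\varepsilon$. The fourth derivative of $E$ along a unit vector $v$ is at most $\Lambda(2\|v\|_1)^4\le16p^2\Lambda$ in modulus. The odd terms cancel in the average over the two signs, so
\begin{equation}\label{taylor}
\min_\pm E(\bt\pm hv)\le E(\bt)+\tfrac12h^2\,v^T\nabla^2E\,v+\tfrac23p^2\Lambda h^4 .
\end{equation}
With our choice of $h$, each step lowers the energy by at least $A\nu^2$, where $A=3/(32p^2\Lambda)$.

(a) By Eq.~\eqref{dom}, $\Delta_{j+1}\le\Delta_j-A\Delta_j^2/K^2$, and hence $\Delta_j\le K^2/(Aj)$. So $\Delta\le\varepsilon$ after $\lceil K^2/(A\varepsilon)\rceil$ steps. Each later step gains at least $A\varepsilon^2/(4K^2)$, so at most $4K^2/(A\varepsilon)$ more steps occur.

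(b) After $\lceil 2K^2/(AG)\rceil$ steps we have $\Delta\le G/2$. The operator $(H-E_0)(H-E_0-G)$ is positive semidefinite, which gives Temple's inequality $\sigma^2\ge\Delta(G-\Delta)\ge\Delta G/2$. By Theorem~\ref{main}(c),
\[
\Delta_{j+1}\le\big(1-2AG/\sqrt d\big)\Delta_j .
\]
A step cannot gain more than $\Delta$, so the search has stopped once $\Delta\le A\varepsilon^2/(4K^2)$. This gives the stated bound.

(c) By Eq.~\eqref{shift}, the measured Hessian is within $4p\zeta\le\varepsilon/(8K)$ of the true one in operator norm. At termination $\nu\le\varepsilon/K$, so $\Delta\le\varepsilon$. Before termination, the measured value $\hat\nu$ exceeds $\varepsilon/(2K)$, and so $v^T\nabla^2E\,v\le-3\hat\nu/4$. A wrong choice of sign costs at most $2\zeta$. By Eq.~\eqref{taylor}, each step gains at least
\[
\frac{3\hat\nu^2}{64p^2\Lambda}-2\zeta\ge\frac{\varepsilon^2}{150p^2K^2\Lambda}.
\]
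The total gain is at most $2\Lambda$.
\end{proof}

Theorem~\ref{rate} applies to every deflated Hamiltonian $H_i$. It remains to control the errors inherited from the lower states.

\begin{theorem}\label{vqd}
Let $\|H\|\le1$ and $M\le d$. Run NC-VQE with exact evaluations for $i=0,\dots,M-1$, with $\Lambda=1+M\beta$ and arbitrary initial values.
\begin{enumerate}
\item[(a)] For any spectrum, take $\varepsilon\le1$ and $\beta=1/(2\varepsilon)$. Then $|F_i^*-E_i|\le(2i+1)\varepsilon$ for all $i$. The number of evaluations is polynomial in $d$ and $1/\varepsilon$.
\item[(b)] Suppose that $M<d$ and that consecutive levels among $E_0,\dots,E_M$ differ by at least $G$. For $0<\delta\le1/2$, take $\beta=4$ and $\varepsilon=G\delta^2(1+8/G)^{-2M}$. Then each $\Phi_i$ has fidelity at least $1-\delta^2$ with the $i$th eigenstate, and $|\langle\Phi_i,H\Phi_i\rangle-E_i|\le2\delta^2$. The number of evaluations is at most $\mathrm{poly}(d,1/G)\log(1/\delta)$.
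\end{enumerate}
\end{theorem}

\begin{proof}
(a) The span of the lowest $i+1$ eigenstates of $H$ contains a unit vector orthogonal to $\Phi_0,\dots,\Phi_{i-1}$. Hence $\lambda_{\min}(H_i)\le E_i$, and $F_i^*\le E_i+\varepsilon$.

Let $1+x_0\ge\dots\ge1+x_i$ be the eigenvalues of the Gram matrix of $\Phi_0,\dots,\Phi_i$. Apart from zeros, they are also the eigenvalues of $\varrho=\sum_{j\le i}|\Phi_j\rangle\langle\Phi_j|$. Moreover $|x|^2=2\sum_{l<j\le i}|\langle\Phi_l,\Phi_j\rangle|^2$. The trace rearrangement inequality gives
\[
\sum_{j\le i}F_j^*=\mathrm{Tr}(H\varrho)+\frac\beta2|x|^2\ge\sum_{j\le i}E_j-\sqrt{i+1}\,|x|+\frac\beta2|x|^2\ge\sum_{j\le i}E_j-(i+1)\varepsilon .
\]
Subtracting the upper bounds for $j<i$ gives $F_i^*\ge E_i-(2i+1)\varepsilon$. The cost follows from Theorem~\ref{rate}(a).

(b) Let $P_j$ project onto the $j$th eigenstate, and put $\varrho_j=|\Phi_j\rangle\langle\Phi_j|$ and $y_j=\|\varrho_j-P_j\|$. The fidelity is $1-y_j^2$, and the trace norm of $\varrho_j-P_j$ is $2y_j$. The operator $H_i^\circ=H+4\sum_{j<i}P_j$ has ground projector $P_i$ and gap at least $G$. Also $\|H_i-H_i^\circ\|\le4\sum_{j<i}y_j$. Since $\mathrm{Tr}[(\varrho_i-P_i)H_i]\le\varepsilon$,
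\[
Gy_i^2\le\mathrm{Tr}[(\varrho_i-P_i)H_i^\circ]\le\varepsilon+8y_i\sum_{j<i}y_j .
\]
Thus $y_i\le\sqrt{\varepsilon/G}+(8/G)\sum_{j<i}y_j$. By induction, $y_i\le(1+8/G)^i\sqrt{\varepsilon/G}\le\delta$. The energy error is at most $\|H-E_i\|\,y_i^2\le2\delta^2$.

Summing the geometric series gives $\|H_i-H_i^\circ\|\le G\delta/2\le G/4$. By (C), $H_i$ has gap at least $G/2$, and Theorem~\ref{rate}(b) gives the cost.
\end{proof}

\section{Concluding remarks}\label{concl}

For the ansatz \eqref{ansatz}, the number of parameters needed to remove all traps lies between $2d-2$ and $2d+O(\sqrt d\log d)$. With $5d$ parameters, a second-order LS reaches ground and excited levels to any accuracy from any initial value, and the measured Hessian certifies the result. In this setting, the importance of second derivatives observed in Ref.~\cite{WT} has a rigorous counterpart, and the GA stage is unnecessary.

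Three issues remain. The first is cost. We have not optimized the exponent in $K$ or computed the absolute constants, and we report no simulations. All costs are exponential in the number of qubits, as they must be for an ansatz that reaches every state. We claim neither a speedup over classical diagonalization nor a shorter running time on the hydrogen molecule.

The second is the ansatz. Our proofs use Haar-random fixed gates, and do not cover the coupled-cluster circuit of Ref.~\cite{WT} or hardware-efficient circuits. The third is the width of the transition. We do not know whether an excess of order $\sqrt d$ parameters is necessary, or how few parameters suffice for Eq.~\eqref{dom}.

\end{document}
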